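\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RH}{\mathrm{RH}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hQ}{\widehat{Q}}

\begin{document}

\title[Noncommutative maximal singular integrals]{A short proof of the weighted weak-type estimate for noncommutative maximal singular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fan, Jiao, Wu and Zhou that maximal truncations of operator-valued Calder\'on-Zygmund operators are of weak type $(1,1)$ with respect to $A_1$ weights. The sharp truncations are estimated directly, because the stopping cubes which cross the truncation sphere contribute a bounded operator. The proof needs no smooth cut-off of the kernel, no Hardy-Littlewood maximal theorem, and no separate treatment of diagonal and off-diagonal terms. It also lowers the exponent in the $L_r$-H\"ormander condition from $2r_w'$ to $\max\{2,r_w'\}$, where $r_w$ is a reverse H\"older exponent of the weight.
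\end{abstract}

\maketitle

\section{Introduction}

Weighted inequalities for the singular integrals of Calder\'on and Zygmund \cite{CZ} go back to Hunt, Muckenhoupt and Wheeden \cite{HMW} and to Coifman and Fefferman \cite{CF}. At the endpoint, a singular integral with a smooth kernel and its maximal truncation are of weak type $(1,1)$ for every $A_1$ weight. For rougher kernels the weight has to be matched to the regularity of the kernel, as in the work of Kurtz and Wheeden \cite{KW}.

For operator-valued functions, the endpoint theory grew out of Mei's Hardy spaces \cite{Mei} and Parcet's Calder\'on-Zygmund decomposition \cite{Pa}, which is built on Cuculescu's projections \cite{Cu}. Weighted maximal inequalities were obtained by Ga\l\k{a}zka, Jiao, Os\k{e}kowski and Wu \cite{GJOW}. Fan, Jiao, Wu and Zhou \cite{FJWZ} then proved a weighted weak-type $(1,1)$ inequality for maximal singular integrals. Our aim is to prove their theorem in a simpler way.

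Let $\N$ be a von Neumann algebra with a normal semifinite faithful trace $\nu$, and put $\M=L_\infty(\R^d)\overline\otimes\N$. A weight $w$ on $\R^d$ defines the trace $\varphi^w(f)=\int\nu(f(x))w(x)\,dx$ on $\M$. The remaining notation is explained in Section \ref{sec2}. We consider a measurable complex-valued kernel $K$, defined off the diagonal of $\R^d\times\R^d$, with
\begin{equation}\label{size}
|K(x,y)|\lesssim |x-y|^{-d},
\end{equation}
and the truncated operators
\[
T_\varepsilon f(x)=\int_{|x-y|>\varepsilon}K(x,y)f(y)\,dy,\qquad \varepsilon>0.
\]

\begin{definition}
For a dyadic cube $Q$ with centre $c_Q$ and side length $\ell(Q)$, set $K_Q(x,y)=K(x,y)-K(x,c_Q)$ and
\[
S_j(Q)=\{x:2^j\ell(Q)\le|x-c_Q|\le2^{j+1}\ell(Q)\}.
\]
Let $1\le r<\infty$ and $1/r+1/r'=1$. The class $\HH_r$ of \emph{$L_r$-H\"ormander kernels} is defined by the condition
\begin{equation}\label{Hr}
\sup_{Q\ \mathrm{dyadic}}\ \sum_{j\ge1}\big(2^j\ell(Q)\big)^{d/r'}\sup_{y\in Q}\|K_Q(\cdot,y)\|_{L_r(S_j(Q))}<\infty .
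\end{equation}
\end{definition}

Parcet \cite{Pa} proved the unweighted weak-type $(1,1)$ inequality for Lipschitz kernels, and Cadilhac \cite{Ca18} shortened the proof. Cadilhac, Conde-Alonso and Parcet \cite{CCP} found a better decomposition and reached the class $\HH_2$. With that decomposition, Hong, Lai and Xu \cite{HLX} treated the maximal truncations, and the proof in \cite{FJWZ} is a weighted version of theirs. More recently, Hong, Wang, Wang and Xu \cite{HWWX} obtained the maximal inequality under the $L_1$-H\"ormander condition, and Cao and Li \cite{CL} obtained it for rough homogeneous kernels. These last two theorems are unweighted and concern convolution operators.

We prove the following statement.

\begin{theorem}\label{main}
Let $2\le r<\infty$ and $w\in A_1\cap\RH_{r'}$, and let $K\in\HH_r$ satisfy \eqref{size}. Assume that $(T_\varepsilon)_{\varepsilon>0}$ is bounded from $L_{p_0}^w(\M)$ to $L_{p_0}^w(\M;\ell_\infty)$ for some $1<p_0<\infty$. Then, given $f\in L_1^w(\M)$ and $\lambda>0$, one can find a projection $e\in\M$ with
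\[
\sup_{\varepsilon>0}\|e(T_\varepsilon f)e\|_\infty\le\lambda
\qquad\text{and}\qquad
\lambda\varphi^w(e^\perp)\lesssim\|f\|_{L_1^w(\M)} .
\]
\end{theorem}

\begin{remark}
In \cite[Theorem 1.3]{FJWZ} it is assumed that $w\in A_1$ and $K\in\HH_{2r_w'}$, where $r_w>1$ is an exponent for which $w\in\RH_{r_w}$. That theorem is the case $r=2r_w'$ of Theorem \ref{main}, since then $r>2$ and $r'<r_w$. Theorem \ref{main} also allows the smaller exponent $r=\max\{2,r_w'\}$. Its assumption on the weight amounts to $w^{r'}\in A_1$, which is the condition familiar from the scalar theory \cite{KW}.
\end{remark}

The same lemmas apply to square functions, studied by Mei and Parcet \cite{MP} in the unweighted case. Let $T_k$, $k\ge1$, be scalar singular integral operators, represented off the support of the function by kernels $K_k$, and acting on operator-valued functions as $T_k\otimes\mathrm{id}$. Let $(\rho_k)$ be the Rademacher functions, and equip $\A=L_\infty(0,1)\overline\otimes\M$ with the trace $\int_0^1\otimes\,\varphi^w$.

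\begin{theorem}\label{square}
Let $r$ and $w$ be as in Theorem \ref{main}. Assume that $\vec K=(K_k)_{k\geq1}$ satisfies \eqref{size} and \eqref{Hr} with the $\ell_2$-norm in place of the modulus, and that $\sum_k\|T_kf\|_{L_2^w(\M)}^2\lesssim\|f\|_{L_2^w(\M)}^2$. Then, for $f$ in the dense class of step functions,
\[
\Big\|\sum_k\rho_kT_kf\Big\|_{L_{1,\infty}(\A)}\lesssim\|f\|_{L_1^w(\M)} .
\]
\end{theorem}

For $r=2r_w'$, this is the inequality to which \cite[Theorem 1.5]{FJWZ} is reduced by Cadilhac's Khintchine inequality \cite{Ca19}.

We now compare the proofs. In \cite{HLX,FJWZ} the kernel is cut into smooth annular pieces, and $(T_\varepsilon)$ is replaced by a lacunary family. The error is controlled by the noncommutative Hardy-Littlewood maximal theorem, which is needed both in weak type $(1,1)$ and in strong type $(p_0,p_0)$. The regularity of the annular pieces must then be established. After that, the diagonal and off-diagonal bad parts are estimated separately. Two observations remove these steps.

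First, let $b_Q$ be the bad function attached to a cube $Q$ at height $\lambda$. Its integral against a scalar function bounded by one has \emph{operator norm} $O(\lambda|Q|)$. The stopping cubes are nested rather than disjoint. Nevertheless, those which cross the sphere $|x-y|=\varepsilon$ and stay away from $x$ have total volume $O(\varepsilon^d)$, because in each generation they lie in a thin shell. So they contribute $O(\lambda)$ to $T_\varepsilon f(x)$, and the sharp truncation costs nothing.

Second, one Cauchy-Schwarz inequality handles the whole of $b_Q$. It bounds the trace norm of the same integral by an $L_2$-norm of the scalar function, taken with respect to a probability measure. The weight then enters the kernel estimate through a single scalar H\"older inequality, and this gives the better exponent.

Several ingredients are borrowed. The decomposition, including its form with a single bad part, is from \cite{CCP}, and so is the Cauchy-Schwarz idea, used there for the off-diagonal terms. The weighted bound for Cuculescu's projections is from \cite{GJOW}, the projection $\zeta$ below is from \cite{Pa,Ca18}, and a majorant made of absolute values is used in \cite{HLX}. Sorting cubes by their position relative to the sphere is the classical scalar argument \cite[Theorem 5.3.5]{Gr}. Counts of boundary cubes are also familiar from the study of ball averages; see \cite{HX}. All that we need from these works is proved below.

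Section \ref{sec2} fixes the notation, and Section \ref{sec3} contains the decomposition. Theorem \ref{main} is proved in Section \ref{sec4} and Theorem \ref{square} in Section \ref{sec5}.

\section{Preliminaries}\label{sec2}

Constants implicit in $\lesssim$ depend only on $d$, $r$, $p_0$ and the constants in the hypotheses. Cubes have sides parallel to the axes, and $cQ$ is the cube with centre $c_Q$ and side length $c\,\ell(Q)$. We write $D_n$, $n\in\mathbb Z$, for the dyadic cubes of side length $2^{-n}$, $\hQ$ for the dyadic parent of $Q$, and $f_Q$ for the mean of $f$ over $Q$.

\subsection{Weights}
A weight is a locally integrable function $w$ which is positive almost everywhere, and $w(Q)=\int_Qw$. The conditions $w\in A_1$ and $w\in\RH_s$ mean, respectively, that for all cubes $Q$
\[
\frac{w(Q)}{|Q|}\le[w]_{A_1}\operatorname*{ess\,inf}_Qw,
\qquad
\Big(\frac1{|Q|}\int_Qw^s\Big)^{1/s}\lesssim\frac{w(Q)}{|Q|}.
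\]
The first of these gives
\begin{equation}\label{nested}
\frac{w(R)}{|R|}\le[w]_{A_1}\frac{w(Q)}{|Q|}\qquad\text{for all cubes }Q\subset R.
\end{equation}

\subsection{Noncommutative weighted $L_p$ spaces}
See \cite{PX} for noncommutative integration. We write $L_p^w(\M)=L_p(\M,\varphi^w)$, which is the Bochner space $L_p(\R^d,w\,dx;L_p(\N))$, and $L_p(\M)$ when $w=1$. The symbols $\|\cdot\|_1$ and $\|\cdot\|_2$ denote the norms of $L_1(\N)$ and $L_2(\N)$, and $\|\cdot\|_\infty$ is the operator norm. For a projection $e$ we put $e^\perp=\one-e$. We shall use the inequalities
\[
\varphi^w\Big(\bigvee_ne_n\Big)\le\sum_n\varphi^w(e_n),
\qquad
\varphi^w\big(\chi_{(\lambda,\infty)}(a)\big)\le\lambda^{-p}\|a\|_{L_p^w(\M)}^p\quad(a\ge0).
\]

The norm of a family $(a_\varepsilon)$ in $L_p^w(\M;\ell_\infty)$ is the infimum of $\|u\|_{L_{2p}^w(\M)}\|v\|_{L_{2p}^w(\M)}$ over all factorizations $a_\varepsilon=uy_\varepsilon v$ with $\|y_\varepsilon\|_\infty\le1$; see \cite{Ju}.

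A \emph{step function} is a finite sum $\sum_{Q\in D_N}a_Q\chi_Q$ with $N\in\mathbb Z$ and $a_Q\in\N\cap L_1(\N)$. Step functions are dense in $L_1^w(\M)$. Each of them can be written as $\sum_{s=0}^3i^sf_s$, where the $f_s$ are positive step functions of no larger norm.

Let $w\in A_1$. The $A_1$ condition on large cubes centred at the origin shows that $w(y)\ge c(1+|y|)^{-d}$ almost everywhere, for some $c>0$. Hence, by \eqref{size}, $|K(x,y)|\le C_{B,\varepsilon}w(y)$ when $x$ lies in a fixed ball $B$ and $|x-y|>\varepsilon$. So $T_\varepsilon f(x)$ is a Bochner integral in $L_1(\N)$ for every $f\in L_1^w(\M)$, and
\begin{equation}\label{local}
\chi_BT_\varepsilon:L_1^w(\M)\to L_1(\M)\quad\text{is bounded for each $B$ and $\varepsilon$.}
\end{equation}

\section{Noncommutative Calder\'on-Zygmund decomposition}\label{sec3}

Fix $w\in A_1$, $\lambda>0$ and a positive step function $f$, constant on the cubes of $D_N$. Choose $m<N$ such that $f_Q\le\lambda$ for all $Q\in D_m$, and put $q_Q=\one$ for these cubes. For $Q\in D_n$ with $m<n\le N$, define Cuculescu's projections recursively by
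\[
p_Q=\chi_{(\lambda,\infty)}\big(q_{\hQ}f_Qq_{\hQ}\big),\qquad q_Q=q_{\hQ}-p_Q .
\]
Here $p_Q\le q_{\hQ}$, and the spectral theorem gives
\begin{equation}\label{cuc}
q_{\hQ}f_Qq_{\hQ}=p_Qf_Qp_Q+q_Qf_Qq_Q,\qquad p_Qf_Qp_Q\ge\lambda p_Q,\qquad q_Qf_Qq_Q\le\lambda .
\end{equation}
Since $f_Q\le2^df_{\hQ}$, the last inequality for $\hQ$ yields
\begin{equation}\label{parent}
q_{\hQ}f_Qq_{\hQ}\le2^d\lambda .
\end{equation}
Only finitely many $p_Q$ are nonzero. Let $\F$ be the family of the corresponding cubes; sums over $Q$ run over $\F$ unless we say otherwise. With $q=\sum_{Q\in D_N}q_Q\chi_Q$, we have a partition of the identity into orthogonal projections,
\begin{equation}\label{partition}
\one=q+\sum_Qp_Q\chi_Q .
\end{equation}
Define
\[
g=qfq+\sum_Qp_Qf_Qp_Q\chi_Q,\qquad
b_Q=\big(q_{\hQ}(f-f_Q)q_{\hQ}-q_Q(f-f_Q)q_Q\big)\chi_Q .
\]

\begin{lemma}\label{CZ}
We have $f=g+b$ with $b=\sum_Qb_Q$. Moreover:
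\begin{enumerate}[\rm(i)]
\item $0\le g\le2^d\lambda$ and $\lambda\sum_Q\nu(p_Q)w(Q)\le\|g\|_{L_1^w(\M)}\le[w]_{A_1}\|f\|_{L_1^w(\M)}$;
\item $b_Q$ is self-adjoint, $\int b_Q=0$ and $p_Q^\perp b_Qp_Q^\perp=0$;
\item the projection $\zeta=\big(\bigvee_Qp_Q\chi_{5Q}\big)^\perp$ satisfies $\lambda\varphi^w(\zeta^\perp)\lesssim\|f\|_{L_1^w(\M)}$, and $\zeta(x)b_Q(y)\zeta(x)=0$ for all $x\in5Q$ and all $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{cuc}, $b_Q=(q_{\hQ}fq_{\hQ}-q_Qfq_Q-p_Qf_Qp_Q)\chi_Q$. This expression vanishes when $p_Q=0$. Summing it over all cubes of generations $m+1,\dots,N$, the first two terms telescope to $f-qfq$, and we get $b=f-g$.

(i) The function $g$ is block diagonal with respect to \eqref{partition}. Since $f=f_Q$ on each $Q\in D_N$, the blocks are bounded by $2^d\lambda$ by \eqref{cuc} and \eqref{parent}. Next, \eqref{cuc} and the $A_1$ condition give
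\[
\lambda\nu(p_Q)w(Q)\le\nu(p_Qf_Q)w(Q)\le[w]_{A_1}\int_Q\nu(p_Qf)\,w .
\]
Sum over $Q$, add $\varphi^w(qf)$, and use \eqref{partition}.

(ii) This follows from the definition of $b_Q$, because $p_Q^\perp q_{\hQ}=p_Q^\perp q_Q$.

(iii) By \eqref{nested}, $\varphi^w(\zeta^\perp)\le\sum_Q\nu(p_Q)w(5Q)\lesssim\sum_Q\nu(p_Q)w(Q)$, and (i) applies. If $x\in5Q$, then $\zeta(x)\le p_Q^\perp$, and (ii) applies.
\end{proof}

The next lemma replaces the scalar estimate $\int|b_Q|\lesssim\lambda|Q|$.

\begin{lemma}\label{key}
For each $Q\in\F$ there is a probability measure $\mu_Q$ on $Q$ such that, for every scalar function $h\in L_2(Q)$,
\begin{align}
\Big\|\int_Qh\,b_Q\Big\|_\infty&\lesssim\lambda|Q|\,\|h\|_{L_\infty(Q)},\label{key-infty}\\
\Big\|\int_Qh\,b_Q\Big\|_1&\lesssim\lambda|Q|\,\nu(p_Q)\,\|h\|_{L_2(\mu_Q)} .\label{key-one}
\end{align}
\end{lemma}

\begin{proof}
We may take $h$ real. Write $p=p_Q$ and put
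\[
d\mu_Q(y)=\frac{\nu\big(p(f(y)+f_Q)p\big)}{2|Q|\,\nu(pf_Qp)}\,dy .
\]
Let $F$ be either of the positive functions $q_{\hQ}fq_{\hQ}$ and $q_{\hQ}f_Qq_{\hQ}$ on $Q$. By \eqref{parent},
\begin{equation}\label{F}
\int_QF\le2^d\lambda|Q|,\qquad \nu(pF(y)p)\,dy\le2^{d+1}\lambda|Q|\,\nu(p)\,d\mu_Q(y).
\end{equation}
Now $b_Q$ is the difference of the two functions $F-q_QFq_Q=pF+q_QFp$. So it suffices to bound $\|Z\|_\infty$ and $\|pZ\|_1=\|Zp\|_1$ for the self-adjoint operator $Z=\int_QhF$.

We have $\pm Z\le\|h\|_{L_\infty(Q)}\int_QF$, which gives \eqref{key-infty}. For a contraction $u\in\N$, the Cauchy-Schwarz inequality gives
\begin{align*}
|\nu(pZu)|=|\nu(pZup)|
&\le\int_Q|h|\,\|F^{1/2}p\|_2\,\|F^{1/2}up\|_2\\
&\le\Big(\int_Qh^2\,\nu(pFp)\Big)^{1/2}\,\nu\Big(pu^*\Big(\int_QF\Big)up\Big)^{1/2}.
\end{align*}
By \eqref{F}, this is at most $2^{d+1}\lambda|Q|\,\nu(p)\|h\|_{L_2(\mu_Q)}$. Taking the supremum over $u$ proves \eqref{key-one}.
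\end{proof}

\section{Weighted estimate for maximal singular integrals}\label{sec4}

The H\"ormander and reverse H\"older conditions are used only in the following scalar lemma.

\begin{lemma}\label{kernel}
Let $2\le r<\infty$, $w\in A_1\cap\RH_{r'}$ and $K\in\HH_r$. For every dyadic cube $Q$ and every probability measure $\mu$ on $Q$,
\[
\int_{\R^d\setminus5Q}\|K_Q(x,\cdot)\|_{L_2(\mu)}\,w(x)\,dx\lesssim\frac{w(Q)}{|Q|}.
\]
\end{lemma}

\begin{proof}
The annuli $S_j=S_j(Q)$, $j\ge1$, cover $\R^d\setminus5Q$. Since $r\ge2$, we have $\|\cdot\|_{L_2(\mu)}\le\|\cdot\|_{L_r(\mu)}$. So H\"older's inequality and Fubini's theorem bound the integral over $S_j$ by
\[
\Big(\int_Q\int_{S_j}|K_Q(x,y)|^r\,dx\,d\mu(y)\Big)^{1/r}\|w\|_{L_{r'}(S_j)}
\le\sup_{y\in Q}\|K_Q(\cdot,y)\|_{L_r(S_j)}\,\|w\|_{L_{r'}(S_j)} .
\]
The reverse H\"older inequality on $2^{j+2}Q$ and \eqref{nested} give
\[
\|w\|_{L_{r'}(S_j)}\lesssim\big(2^j\ell(Q)\big)^{d/r'}\,\frac{w(Q)}{|Q|}.
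\]
Sum over $j$ and use \eqref{Hr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
After rescaling $\lambda$, it is enough to find a projection $e$ with
\begin{equation}\label{goal}
\sup_{\varepsilon>0}\|e(T_\varepsilon f)e\|_\infty\lesssim\lambda,\qquad\lambda\varphi^w(e^\perp)\lesssim\|f\|_{L_1^w(\M)} .
\end{equation}
Suppose first that $f$ is a positive step function, and write $f=g+b$ as in Lemma \ref{CZ}. We find projections $e_g$ and $e_b$ which satisfy \eqref{goal} with $T_\varepsilon g$ and $T_\varepsilon b$, respectively, in place of $T_\varepsilon f$. Then $e=e_g\wedge e_b$ works for $f$.

\medskip
\noindent\textbf{Estimate of the good part.}
By assumption, $T_\varepsilon g=uy_\varepsilon v$, where $\|y_\varepsilon\|_\infty\le1$ and $a=uu^*+v^*v$ satisfies $\|a\|_{L_{p_0}^w(\M)}\lesssim\|g\|_{L_{p_0}^w(\M)}$. Put $e_g=\chi_{[0,\lambda]}(a)$. Then
\[
\|e_g(T_\varepsilon g)e_g\|_\infty\le\|e_gu\|_\infty\|ve_g\|_\infty\le\lambda,
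\]
and Lemma \ref{CZ}(i) gives
\[
\lambda\varphi^w(e_g^\perp)\lesssim\lambda^{1-p_0}\|g\|_{L_{p_0}^w(\M)}^{p_0}\lesssim\|g\|_{L_1^w(\M)}\lesssim\|f\|_{L_1^w(\M)} .
\]

\medskip
\noindent\textbf{Estimate of the bad part.}
Here we use only \eqref{size} and \eqref{Hr}. These pass to the real and imaginary parts of $K$, so we may assume that $K$ is real. Define
\[
z_Q(x)=\chi_{\R^d\setminus5Q}(x)\int_QK_Q(x,y)b_Q(y)\,dy,\qquad G=\sum_Q|z_Q| .
\]
Each $z_Q$ is self-adjoint. By \eqref{key-one}, Lemma \ref{kernel} and Lemma \ref{CZ}(i),
\begin{equation}\label{G}
\|G\|_{L_1^w(\M)}\lesssim\lambda\sum_Q\nu(p_Q)w(Q)\lesssim\|f\|_{L_1^w(\M)} .
\end{equation}
We claim that, for every $\varepsilon>0$,
\begin{equation}\label{dom}
-\zeta(G+C\lambda)\zeta\le\zeta(T_\varepsilon b)\zeta\le\zeta(G+C\lambda)\zeta .
\end{equation}

Fix $x$ and $\varepsilon$, and let $B=\{y:|x-y|\le\varepsilon\}$. By Lemma \ref{CZ}(iii), the cubes with $x\in5Q$ do not contribute to $\zeta(x)T_\varepsilon b(x)\zeta(x)$. Consider a cube with $x\notin5Q$. If $Q\subset B$, then $T_\varepsilon b_Q(x)=0$. If $Q\cap B=\emptyset$, then $T_\varepsilon b_Q(x)=z_Q(x)$, because $b_Q$ has mean zero. Since $\pm z_Q\le|z_Q|$, the sum over these two kinds of cubes lies between $-G(x)$ and $G(x)$.

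Let $\F'$ be the family of the remaining cubes, those which meet both $B$ and its complement and have $x\notin5Q$. Such a cube satisfies $\ell(Q)\le\varepsilon$ and is contained in the shell
\[
\big\{y:\big||x-y|-\varepsilon\big|\le\sqrt d\,\ell(Q)\big\},
\]
whose volume is $\lesssim\varepsilon^{d-1}\ell(Q)$. Dyadic cubes of equal side length are disjoint, so
\[
\sum_{Q\in\F'}|Q|\lesssim\sum_{n:\,2^{-n}\le\varepsilon}\varepsilon^{d-1}2^{-n}\lesssim\varepsilon^d .
\]
The function $h=K(x,\cdot)\chi_{\R^d\setminus B}$ satisfies $|h|\lesssim\varepsilon^{-d}$ by \eqref{size}. Hence \eqref{key-infty} gives
\[
\sum_{Q\in\F'}\|T_\varepsilon b_Q(x)\|_\infty\lesssim\lambda\,\varepsilon^{-d}\sum_{Q\in\F'}|Q|\lesssim\lambda,
\]
and \eqref{dom} is proved.

Put $e_b=\zeta\wedge\chi_{[0,\lambda]}(G)$. By \eqref{dom}, $\|e_b(T_\varepsilon b)e_b\|_\infty\le(1+C)\lambda$ for all $\varepsilon$. By Lemma \ref{CZ}(iii) and \eqref{G},
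\[
\lambda\varphi^w(e_b^\perp)\le\lambda\varphi^w(\zeta^\perp)+\|G\|_{L_1^w(\M)}\lesssim\|f\|_{L_1^w(\M)} .
\]

\medskip
\noindent\textbf{Passage to general $f$.}
By density, any $f\in L_1^w(\M)$ can be written as
\[
f=\sum_{n\ge1}\sum_{s=0}^3i^sf_{n,s},\qquad\|f_{n,s}\|_{L_1^w(\M)}\lesssim4^{-n}\|f\|_{L_1^w(\M)},
\]
with positive step functions $f_{n,s}$. Apply \eqref{goal} to $f_{n,s}$ at height $2^{-n}\lambda$, and let $e$ be the infimum of all the resulting projections. Then
\[
\lambda\varphi^w(e^\perp)\lesssim\sum_n2^{n}4^{-n}\|f\|_{L_1^w(\M)}=\|f\|_{L_1^w(\M)} .
\]
For each $\varepsilon$, the series $\sum_{n,s}i^se(T_\varepsilon f_{n,s})e$ converges in $\M$ to an operator of norm $\lesssim\sum_n2^{-n}\lambda=\lambda$. By \eqref{local}, its sum is $e(T_\varepsilon f)e$. This proves \eqref{goal} in general.
\end{proof}

\section{Weighted estimate for square functions}\label{sec5}

\begin{proof}[Proof of Theorem \ref{square}]
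By the quasi-triangle inequality we may take $f\ge0$. Fix $\lambda>0$ and write $f=g+b$ as in Lemma \ref{CZ}. The operator $\widetilde T=\sum_k\rho_kT_k$ is bounded from $L_2^w(\M)$ to $L_2(\A)$. It acts only on the scalar variable, so $p_Q^\perp(\widetilde Tb_Q)p_Q^\perp=0$. Therefore
\begin{equation}\label{four}
\widetilde Tf=\widetilde Tg+\zeta Y\zeta+\zeta^\perp\widetilde Tb+\zeta(\widetilde Tb)\zeta^\perp,
\qquad Y=\sum_Q\chi_{\R^d\setminus5Q}\,\widetilde Tb_Q .
\end{equation}
It suffices to show that the distribution function of each of the four terms, evaluated at $\lambda$, is $\lesssim\lambda^{-1}\|f\|_{L_1^w(\M)}$.

For the last two terms it is at most $\varphi^w(\zeta^\perp)$, and Lemma \ref{CZ}(iii) applies. For the first, use Chebyshev's inequality and $\|g\|_{L_2^w(\M)}^2\lesssim\lambda\|f\|_{L_1^w(\M)}$.

For the second, let $x\notin5Q$. Then $\widetilde Tb_Q(t,x)=\int_Qh_{t,x}\,b_Q$, where
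\[
h_{t,x}(y)=\sum_k\rho_k(t)\big(K_k(x,y)-K_k(x,c_Q)\big).
\]
The series converges in $L_2((0,1)\times Q)$ by the size condition, and $\int_0^1|h_{t,x}(y)|^2dt=\|\vec K_Q(x,y)\|_{\ell_2}^2$. So \eqref{key-one} and the Cauchy-Schwarz inequality in $t$ give
\[
\int_0^1\|\widetilde Tb_Q(t,x)\|_1\,dt\lesssim\lambda|Q|\,\nu(p_Q)\Big(\int_Q\|\vec K_Q(x,y)\|_{\ell_2}^2\,d\mu_Q(y)\Big)^{1/2}.
\]
The proof of Lemma \ref{kernel} applies unchanged with $\|\vec K_Q\|_{\ell_2}$ in place of $|K_Q|$. Hence
\[
\|Y\|_{L_1(\A)}\lesssim\lambda\sum_Q\nu(p_Q)w(Q)\lesssim\|f\|_{L_1^w(\M)},
\]
and Chebyshev's inequality bounds the second term of \eqref{four}.
\end{proof}

\begin{remark}
The restriction $r\ge2$ comes only from the exponent $2$ in \eqref{key-one}. We do not know whether Theorem \ref{main} holds for $1\le r<2$ and general kernels. For $w=1$ and convolution kernels, see \cite{HWWX}.
\end{remark}

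\end{document}
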